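\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{syno}[equation]{Synopsis}
\newtheorem{nota}[equation]{Notation}
\newtheorem{exam}[equation]{Example}

\newcommand{\DM}{\mathrm{DM}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dbc}{\mathrm{D}^{\mathrm b}_{\mathrm c}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\pH}{{}^{\mathrm p}\mathrm{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ql}{\mathbf{Q}_\ell}
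\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\umu}{{\underline{\mu}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The intersection motive of shtukas as a localization]{The intersection motive of the stack of shtukas\\ as a localization of the unit motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richarz and Scholbach proved that the intersection complex of the moduli stack of bounded iterated $G$-shtukas, and its compactly supported cohomology, are realizations of motives which do not depend on $\ell$. We give a short proof. The motive is obtained from a Bousfield localization of the unit motive which commutes with smooth pullback, so that it can be computed on a Schubert variety. The proof uses no motivic $t$-structure, no case of the Beilinson--Soul\'e conjecture, no equivariant motives and no motives on prestacks.
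\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and goals}
A variety $Y$ over the finite field $k=\Fq$ has an intersection complex $\IC_Y\in\Dbc(Y,\Ql)$ for each prime $\ell\nmid q$. These complexes should all be realizations of one object of the category $\DM(Y)$ of motives with rational coefficients. The usual definition of $\IC_Y$ cannot be repeated in $\DM(Y)$, because it needs a $t$-structure.

For the moduli stacks of shtukas used by V.~Lafforgue \cite{Laf}, such a motive was constructed unconditionally by Richarz and Scholbach \cite[Thm.~D]{RS}. They extend $\DM$ to prestacks and develop equivariant stratified Tate motives for pro-algebraic groups acting on ind-schemes. Beilinson--Soul\'e vanishing for $\Fq$ then gives a $t$-structure on Tate motives on $L^+G\backslash LG/L^+G$. The resulting intermediate extensions are made equivariant for changes of the loop variable, and their exterior product is pulled back to the stack of shtukas. Equivariance enters because the $t$-structure is available only on the local model, from which the motive has to be descended.

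We reverse the order of these steps. Our two goals are:
\begin{enumerate}
\item[i)] to define a motive $\IM_Y$ on \emph{every} equidimensional scheme $Y$, by a universal property which is compatible with smooth pullback;
\item[ii)] to show that $\IM_Y$ realizes to the intersection complex when $Y$ is a Schubert variety.
\end{enumerate}
By i), the motive exists on the stack of shtukas from the outset. The local model serves only to check a property of this motive, so no descent datum has to be constructed.

\subsection{Statement of results}
Let $Y$ be of pure dimension $d$. For a map $f\colon T\to Y$ put
\[
\delta(f):=\max_{t\in T}\,\bigl(2\dim t-\dim f(t)\bigr),
\]
where the dimension of a point is that of its closure. We define $\IM_Y\in\DM(Y)$ as the image of the unit motive $1_Y$ under the Bousfield localization which kills
\[
f_!1_T(-a)\qquad\text{for all $f$ and all $a\in\Z$ with}\quad \delta(f)+2a<d.
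\]
We say that a stack has \emph{Schubert singularities} if it is covered, in the smooth topology, by schemes which are smooth over Schubert varieties in affine flag varieties (Definition \ref{defi:sing}).

\begin{theoA}
Let $\cY$ be a Deligne--Mumford stack, locally of finite type over $k$ and of pure dimension $d$.\smallskip\\
\textup{i)} The formation of $\IM$ commutes with pullback along smooth maps of schemes. The motives on the \'etale charts of $\cY$ therefore define a motive $\IM_\cY\in\DM(\cY)$ \textup{(see \ref{prop:smooth}, \ref{defi:stack})}.\smallskip\\
\textup{ii)} If $\cY$ has Schubert singularities, then $\IM_\cY$ is compact on each chart, and for every prime $\ell\nmid q$ there is a canonical isomorphism $\rho_\ell(\IM_\cY)[d]\simeq\IC_\cY$, where $\rho_\ell$ is the $\ell$-adic realization \textup{(see \ref{theo:sing})}.
\end{theoA}

Part i) is a dimension count. For ii), the only information needed about morphisms of motives is that motivic cohomology vanishes in negative weights. The realization is identified by means of the theory of weights in \cite{BBD}. We make no claim about the realization of $\IM_Y$ for other singularities.

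Now let $X$ be a smooth projective geometrically connected curve over $k$, let $N\subset X$ be an effective divisor, and let $G$ be a split reductive $k$-group. Fix a finite set with a partition $I=I_1\sqcup\dots\sqcup I_r$, a compatible numbering $I=\{1,\dots,n\}$, and an admissible tuple $\umu=(\mu_i)_{i\in I}$ of dominant cocharacters. The stacks of shtukas bounded by $\umu$ come with maps
\[
\cY':=\Sht_{N,I,\umu}^{(\{1\},\dots,\{n\})}\;\xrightarrow{\ \pi\ }\;\cY:=\Sht_{N,I,\umu}^{(I_1,\dots,I_r)}\;\xrightarrow{\ p\ }\;(X\setminus N)^I .
\]
Both have dimension $n+d_\umu$, where $d_\umu:=\sum_i\dim\Gr^{\le\mu_i}$. The following is the main theorem of \cite{RS}.

\begin{theoB}
Consider the motives, defined without reference to a prime $\ell$,
\[
\cF:=\pi_*\IM_{\cY'}[d_\umu]\in\DM(\cY),\qquad \cH:=p_!\cF\in\DM\bigl((X\setminus N)^I\bigr).
\]
For every prime $\ell\nmid q$ one has
\[
\rho_\ell(\cF)\simeq\IC_\cY[-n],\qquad \rho_\ell(\cH)\simeq p_!\,\IC_\cY[-n].
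\]
The same holds after dividing by a lattice in the adelic center and bounding the Harder--Narasimhan polygon. In that case $\cH$ is compact, and the two realizations are, up to extension of scalars and a Tate twist, the complexes of \cite[D\'ef.~2.14, 4.1]{Laf} \textup{(see \S\ref{sect:proof})}.
\end{theoB}

No result of \cite{RS} is used in the proof. We check afterwards that $\cF$ and $\cH$ are the motives constructed there, up to the normalization of twist and shift (Proposition \ref{prop:compare}). The foundational Theorems A--C of \cite{RS}, which have other applications, are bypassed rather than reproved.

Like \cite{RS}, we rely on the six functors for motives on schemes, and on Varshavsky's results on the local model and on the smallness of $\pi$ \cite{Var}. We also keep the use of $\pi$ to pass to an arbitrary partition. One argument is common to both proofs, namely the induction on the length in Proposition \ref{prop:flag}. It is due to Soergel and Wendt \cite[Prop.~4.10]{SW}, and in the affine case it is the first of the three steps of \cite[Thm.~5.1.1]{RS}. We give it in full.

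The idea behind $\IM_Y$ is Morel's: the intermediate extension of a pure perverse sheaf is a truncation by weights \cite[Thm.~3.1.4]{Mor}. The closest earlier work in $\DM$ is that of Vaish \cite{Vai1,Vai2}. He glued motivic versions of Morel's truncations from truncations over residue fields, on subcategories which include Tate motives, and so obtained intersection motives for threefolds and for some Shimura varieties. For Tate motives over a field the truncation goes back to Levine \cite{Lev}. Subcategories generated by objects $f_!1_T(a)$ subject to a dimension condition occur in the work of Bondarko and D\'eglise \cite{BD}. What we add is the choice of generators above, which gives a truncation on all of $\DM(Y)$ that commutes with smooth pullback, and its use in place of equivariance. A different notion of intersection motive, based on Chow motives, is due to Wildeshaus \cite{Wil}. Arasteh Rad and Habibi \cite{AH} use local models to compare intersection motives on stacks of shtukas and on Hecke stacks. The equivariant theory of \cite{RS} has been extended to integral coefficients and to Beilinson--Drinfeld Grassmannians in \cite{CHS}.

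\section{Motives}\label{sect:motives}

In \S\ref{sect:schemes} we state the standard facts about motives on schemes that we use, and draw two consequences. In \S\ref{sect:stacks} we pass to Deligne--Mumford stacks by working on \'etale charts.

\begin{nota}
Throughout, $k=\Fq$ and $\ell\nmid q$ is a prime. \emph{Schemes} are separated and of finite type over $k$. \emph{Stacks} are Deligne--Mumford stacks locally of finite type over $k$. Locally closed subsets carry the reduced structure. We write $\langle\cdots\rangle$ for the strictly full triangulated subcategory generated by a family of objects, and $\Hom^*(A,B):=\bigoplus_n\Hom(A,B[n])$.
\end{nota}

\subsection{Motives on schemes}\label{sect:schemes}
Let $\DM(Y)$ be the stable $\infty$-category of motives with rational coefficients on a scheme $Y$ \cite{Ayo1,CD2}; see \cite{Hoy} for the $\infty$-categorical form of the six functors. Put $\D(Y):=\mathrm{Ind}\,\Dbc(Y,\Ql)$. The compact objects of $\D(Y)$ are the objects of $\Dbc(Y,\Ql)$.

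\begin{syno}\label{syno:motives}
Properties i)--iii) hold for both $\DM$ and $\D$; the references are for $\DM$.\smallskip\\
i) The categories are compactly generated and insensitive to nilpotents. There are adjunctions $(f^*,f_*)$ and $(f_!,f^!)$ satisfying base change, with $f_!=f_*$ for proper $f$. These functors commute with twists and colimits and preserve compact objects. A closed immersion $i$ with open complement $j$ gives the localization triangles $j_!j^*\to\mathrm{id}\to i_*i^*$ and $i_*i^!\to\mathrm{id}\to j_*j^*$ \cite[Thm.~2.4.50, 15.2.1]{CD2}.\smallskip\\
ii) If $u$ is smooth of relative dimension $c$, then $u^!=u^*(c)[2c]$, so that $u_!(c)[2c]$ is left adjoint to $u^*$. If $u$ is an $\A^1$-bundle, then $u_!1=1(-1)[-2]$ \cite[Thm.~2.4.50]{CD2}.\smallskip\\
iii) If $g$ is finite, \'etale and surjective, then $M$ is a direct summand of $g_*g^*M$ \cite[Lem.~2.1.165]{Ayo1}.\smallskip\\
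iv) If $Y$ is smooth and $a<0$, then $\Hom^*_{\DM(Y)}(1,1(a))=0$. Indeed, these groups are the parts of weight $a$ of the rational $K$-groups of $Y$ \cite[Cor.~14.2.14]{CD2}.\smallskip\\
v) There are colimit-preserving functors $\rho_\ell\colon\DM(Y)\to\D(Y)$ which preserve compact objects, send $1$ to $\Ql$, and commute with twists and with the functors in i). They are the ind-extensions of the realization functors of \cite[7.2.24]{CD1}, see also \cite{Ayo2}.
\end{syno}

Let $\omega_T$ denote the $!$-pullback of $1$ along $T\to\Spec k$.

\begin{lemm}\label{lemm:vanish}
If $m>\dim T$, then $\Hom^*_{\DM(T)}(1,\omega_T(-m))=0$.
\end{lemm}

\begin{proof}
If $T$ is smooth of pure dimension $e$, then $\omega_T=1(e)[2e]$ and we apply iv). In general we may assume that $T$ is reduced. Let $j\colon U\to T$ be a smooth irreducible open subscheme with complement $i\colon Z\to T$. The triangle $i_*\omega_Z\to\omega_T\to j_*\omega_U$ and Noetherian induction give the claim.
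\end{proof}

\begin{lemm}\label{lemm:cover}
Let $u\colon V\to Y$ be smooth and surjective, and let $M$ lie in $\DM(Y)$ or $\D(Y)$. If $u^*M$ is zero \textup{(}resp.~compact\textup{)}, then so is $M$.
\end{lemm}

\begin{proof}
We may assume that $Y$ is reduced. By localization and Noetherian induction, it suffices to prove the claim for the restriction of $M$ to some non-empty open $S\subset Y$. The fiber of $u$ over a generic point has a point over a finite separable extension. Spreading it out gives a finite \'etale surjection $g\colon S'\to S$ and a $Y$-map $h\colon S'\to V$. By iii), $M|_S$ is a summand of $g_*h^*u^*M$.
\end{proof}

In particular, pullback along an \'etale cover is conservative. It preserves colimits and has a left adjoint satisfying base change. Hence both $\DM$ and $\D$ satisfy \'etale descent \cite[Cor.~4.7.5.3]{HA}.

\subsection{Motives on Deligne--Mumford stacks}\label{sect:stacks}
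A \emph{chart} of a stack $\cY$ is an \'etale map $V\to\cY$ from a scheme. As usual, put
\[
\DM(\cY):=\lim_V\DM(V),\qquad \D(\cY):=\lim_V\D(V),
\]
where the limits run over all charts and the transition functors are $u^*=u^!$. An object $M=(M_V)$ is \emph{locally compact} if each $M_V$ is compact. The functor $\rho_\ell$ is defined chart by chart.

We need two kinds of direct images, for both $\DM$ and $\D$. For a schematic proper map $\pi\colon\cY'\to\cY$, let $(\pi_*M)_V$ be the direct image of $M_{V\times_\cY\cY'}$. These objects are compatible by base change. For a map $p\colon\cY\to Y$ to a scheme, with restrictions $p_V\colon V\to Y$, put $p^!E:=(p_V^!E)_V$. Since
\[
\Map(M,p^!E)=\lim_V\Map(M_V,p_V^!E)=\lim_V\Map(p_{V!}M_V,E),
\]
the functor $p^!$ has the left adjoint $p_!M:=\colim_Vp_{V!}M_V$.

\begin{lemm}\label{lemm:push}
\textup{i)} The functor $\rho_\ell$ commutes with $\pi_*$ and $p_!$.\smallskip\\
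\textup{ii)} If $\cY$ is a filtered union of open substacks $\cY_\nu$, then $p_!M=\colim_\nu\,(p|_{\cY_\nu})_!(M|_{\cY_\nu})$.\smallskip\\
\textup{iii)} Suppose that, Zariski locally on $Y$, the stack $\cY$ is the quotient of a scheme by a finite group. Then $p_!$ sends locally compact objects to compact ones. On constructible $\ell$-adic complexes it is the functor $Rp_!$ of \cite{LO}.
\end{lemm}

\begin{proof}
Part i) follows from the defining formulas and Synopsis \ref{syno:motives} v). In ii), both sides corepresent $\Map(M,p^!-)$, because every chart factors through some $\cY_\nu$. For iii), note that $p_!$ commutes with restriction to open subsets of $Y$, by base change for the right adjoints. If $\cY=[V/\Gamma]$, \'etale descent gives $\Map(M,p^!E)=\Map(M_V,p_V^!E)^{h\Gamma}$. Thus $p_!M=(p_{V!}M_V)_\Gamma$, which is a summand of $p_{V!}M_V$ since the coefficients are rational. Compactness follows by Lemma \ref{lemm:cover}. Finally, for a constructible complex $K$, both $p_!K$ and $Rp_!K$ lie in $\Dbc(Y,\Ql)$ and corepresent $\Hom(K,p^!-)$ there.
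\end{proof}

\section{Localizing the unit motive}\label{sect:loc}

In this section we define $\IM$ and prove Theorem A i). The scheme $Y$ is of pure dimension $d$.

\subsection{Negligible and local motives}
Recall that $\delta(f)=\max_{t\in T}(2\dim t-\dim f(t))$ for a map of schemes $f\colon T\to Y$. If $f$ is an immersion, then $\delta(f)=\dim T$.

\begin{defi}
Let $\cN(Y)\subset\DM(Y)$ be the subcategory generated under shifts and colimits by the objects
\[
f_!1_T(-a),\qquad f\colon T\to Y,\quad a\in\Z,\quad\delta(f)+2a<d.
\]
Its objects are called \emph{negligible}. A motive $M$ is \emph{local} if $\Hom^*(A,M)=0$ for all negligible $A$, or equivalently for all of the above generators.
\end{defi}

Since $\DM(Y)$ is presentable and $\cN(Y)$ has a set of generators, Bousfield localization \cite[Prop.~5.5.4.15]{HTT} provides an exact functor $L\colon\DM(Y)\to\DM(Y)$ and a natural map $M\to LM$ with local target and negligible fiber. Any map out of $M$ with these two properties is initial among maps from $M$ to local objects. Such maps therefore form a contractible space.

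\begin{defi}
Put $\IM_Y:=L(1_Y)$, and let $\eta\colon1_Y\to\IM_Y$ be the canonical map.
\end{defi}

The next proposition supplies all the local objects we need.

\begin{prop}\label{prop:local}
Let $\iota\colon S\to Y$ be an immersion, with $S$ smooth of pure dimension $e$. If $e+2b\ge d$, then $\iota_*1_S(-b)$ is local. In particular, $\eta$ is an isomorphism if $Y$ is smooth.
\end{prop}

\begin{proof}
Let $f_!1_T(-a)$ be a generator of $\cN(Y)$, and put $T_S:=f^{-1}(S)$. By adjunction, base change and the identity $1_S=\omega_S(-e)[-2e]$, we have, up to a shift of the grading,
\[
\Hom^*\bigl(f_!1_T(-a),\iota_*1_S(-b)\bigr)=\Hom^*\bigl(1_{T_S},\omega_{T_S}(a-b-e)\bigr).
\]
Every $t\in T_S$ satisfies $\dim f(t)\le e$. Therefore
\[
2\dim T_S\le\delta(f)+e<d-2a+e\le2(e+b-a),
\]
and Lemma \ref{lemm:vanish} applies.
\end{proof}

\begin{exam}
Let $Y$ be the union of two lines meeting in a point, with normalization $g\colon\tilde Y\to Y$. Then $g_*1$ is local by Proposition \ref{prop:local}. The cone of $1\to g_*1$ is the unit motive of the singular point, which is negligible. Thus $\IM_Y=g_*1$.
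\end{exam}

\subsection{Smooth pullback}

\begin{prop}\label{prop:smooth}
Let $u\colon V\to Y$ be smooth of relative dimension $c$. Then $u^*$ preserves negligible objects and local objects. Hence $u^*L=Lu^*$, and $u^*\IM_Y=\IM_V$ compatibly with $\eta$.
\end{prop}

\begin{proof}
Let $f'\colon T\times_YV\to V$ be the base change of $f\colon T\to Y$. If a point $t'$ of $T\times_YV$ has images $t\in T$, $v\in V$ and $y\in Y$, then
\[
\dim t'\le\dim t+c,\qquad\dim t'-\dim v\le\dim t-\dim y .
\]
Adding these gives $\delta(f')\le\delta(f)+c$. As $\dim V=d+c$ and $u^*f_!1=f'_!1$, the functor $u^*$ preserves negligible objects.

To see that $u^*$ preserves local objects, we show that its left adjoint $u_!(c)[2c]$ preserves negligible ones. Take $g\colon T\to V$ and $a$ with $\delta(g)+2a<d+c$. The left adjoint sends $g_!1(-a)$ to a shift of $(ug)_!1(-(a-c))$. The map $u$ lowers the dimension of a point by at most $c$, so $\delta(ug)\le\delta(g)+c$. Hence $\delta(ug)+2(a-c)<d$, as required.
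\end{proof}

Let $\cY$ be a stack of pure dimension $d$. For each chart $V$, consider the contractible space of maps $1_V\to M$ with local target and negligible fiber. By Proposition \ref{prop:smooth}, these spaces are preserved by the transition functors in $\lim_V\DM(V)$. Their limit is again contractible, which justifies the following definition.

\begin{defi}\label{defi:stack}
Let $\eta\colon1_\cY\to\IM_\cY$ be the essentially unique map in $\DM(\cY)$ which on every chart has local target and negligible fiber.
\end{defi}

\section{Stratified Tate motives}\label{sect:Tate}

We now compute $\IM_Y$ and its realization in the presence of a suitable stratification.

\begin{nota}
In this section $Y$ is a reduced scheme of pure dimension $d$. It is stratified by finitely many smooth irreducible locally closed subschemes $\iota_S\colon S\to Y$, and the closure of each stratum is a union of strata. Put
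\[
\Delta_S:=\iota_{S!}1,\qquad\nabla_S:=\iota_{S*}1,\qquad\cT:=\langle\Delta_S(a)\;;\;S\text{ a stratum},\ a\in\Z\rangle .
\]
We assume that the stratification is \emph{Whitney--Tate} (cf.~\cite[\S4]{SW}), by which we mean that $\nabla_S\in\cT$ for all $S$.
\end{nota}

\subsection{Computing the localization}
Consider the subcategories
\[
\cA:=\langle\Delta_S(-a)\;;\;\dim S+2a<d\rangle,\qquad\cB:=\langle\nabla_S(-a)\;;\;\dim S+2a\ge d\rangle .
\]
The objects of $\cA$ are negligible by definition, and those of $\cB$ are local by Proposition \ref{prop:local}.

\begin{prop}\label{prop:AB}
For $M\in\cT$, the motive $LM$ lies in $\cB$ and the fiber of $M\to LM$ lies in $\cA$. This applies in particular to $M=1_Y$, so that $\IM_Y$ is compact.
\end{prop}

\begin{proof}
The motives $M$ with the two stated properties form a triangulated subcategory $\cC$, since $L$ is exact. It contains $\cA$ and $\cB$. We show by induction on $\dim S$ that $\Delta_S(-a)\in\cC$ for all $a$.

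Let $i$ be the inclusion of $\overline S\setminus S$ in $Y$. The cone of $\Delta_S(-a)\to\nabla_S(-a)$ is $i_*i^*\nabla_S(-a)$. The functor $i_*i^*$ fixes $\Delta_{S'}$ if $S'\subset\overline S\setminus S$, and kills it otherwise. Since $\nabla_S\in\cT$, the cone lies in $\cC$ by induction. Now either $\Delta_S(-a)\in\cA$ or $\nabla_S(-a)\in\cB$. In both cases two terms of the triangle lie in $\cC$, and hence so does the third.

Thus $\cT\subset\cC$. Finally, $1_Y\in\cT$ by localization.
\end{proof}

\subsection{The \texorpdfstring{$\ell$}{l}-adic realization}
We normalize $\IC_Y:=j_{!*}\Ql[d]$, where $j$ is the inclusion of any smooth dense open subscheme. By a \emph{constituent} of a complex $K\in\Dbc(Y,\Ql)$ we mean a simple subquotient of one of its perverse cohomology sheaves $\pH^nK$. In a distinguished triangle, each constituent of one term is a constituent of one of the other two.

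We use the following facts about mixed complexes. The functors $f_!$ and $f^*$ preserve the property ``weight $\le w$'', and $f_*$ preserves ``weight $\ge w$'' \cite[5.1.14]{BBD}. If $K$ has weight $\le w$ (resp.~$\ge w$), then each subquotient of $\pH^nK$ has weight $\le w+n$ (resp.~$\ge w+n$) \cite[5.3.1, 5.4.1]{BBD}. The complex $\IC_Y$ is pure of weight $d$ \cite[5.3.2]{BBD}.

\begin{lemm}\label{lemm:weights}
\textup{i)} For $A\in\cA$, the constituents of $\rho_\ell(A)$ have weight $<d$.\smallskip\\
\textup{ii)} For $B\in\cB$, the constituents of $\rho_\ell(B)$ have weight $\ge d$.\smallskip\\
\textup{iii)} If $i\colon Z\to Y$ is closed and nowhere dense, the constituents of $i_*i^*\IC_Y$ have weight $<d$.
\end{lemm}

\begin{proof}
It suffices to prove i) and ii) for the generators. Let $e=\dim S$. The complex $\iota_{S!}\Ql(-a)[e]$ has weight $\le e+2a$ and lies in perverse degrees $\le0$. The complex $\iota_{S*}\Ql(-a)[e]$ has weight $\ge e+2a$ and lies in perverse degrees $\ge0$. The complex in iii) has weight $\le d$ and lies in perverse degrees $\le-1$.
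\end{proof}

The next argument is the case of Morel's formula \cite[Thm.~3.1.4]{Mor} that we need.

\begin{theo}\label{theo:real}
One has $\rho_\ell(\IM_Y)[d]\simeq\IC_Y$.
\end{theo}

\begin{proof}
Put $K:=\rho_\ell(\IM_Y)[d]$. Let $j\colon U\to Y$ be the union of the strata of dimension $d$, which is smooth, open and dense, and let $i\colon Z\to Y$ be its complement. By Propositions \ref{prop:local} and \ref{prop:smooth}, $\eta$ identifies $j^*K$ with $\Ql[d]$. Consider the two maps
\[
K\longleftarrow j_!\Ql[d]\longrightarrow\IC_Y .
\]
Up to shift, the left one is the realization of $j_!1_U\to1_Y\to\IM_Y$. Both of these arrows have their cone in $\cA$, the first by localization and the second by Proposition \ref{prop:AB}. The cone of the right map is $i_*i^*\IC_Y$. By Lemma \ref{lemm:weights} i) and iii), the three complexes therefore have the same constituents of weight $\ge d$.

Since $\IM_Y\in\cB$, every constituent of $K$ has weight $\ge d$. So it is a constituent of $\IC_Y$, that is, the intersection complex of an irreducible component of $Y$. In particular, no constituent of $K$ is supported on $Z$. It follows that $\pH^nK=0$ for $n\ne0$, and that the perverse sheaf $K$ has no non-zero subobject or quotient supported on $Z$. This means that $K=j_{!*}j^*K=\IC_Y$ \cite[1.4.25]{BBD}.
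\end{proof}

\section{Affine flag varieties}\label{sect:flag}

In \S\ref{sect:WT} we check that Schubert varieties satisfy the assumption of \S\ref{sect:Tate}. Theorem A ii) is deduced in \S\ref{sect:sing}.

\begin{nota}
Let $\Fl$ be the full affine flag variety of a split reductive $k$-group, and $W$ its extended affine Weyl group, with length function $l$. We recall the Bruhat decomposition, see \cite{Fal} and \cite[\S8]{PR}. The Iwahori orbits $\Fl^w\simeq\A^{l(w)}$ are indexed by $w\in W$. Their closures $\Fl^{\le w}$, the \emph{Schubert varieties}, are projective and are finite unions of orbits. For each simple affine reflection $s$ there is a $\mathbf P^1$-bundle $\pi_s\colon\Fl\to\Fl_s$ over a partial affine flag variety. If $l(vs)>l(v)$, then $\Fl^v\cup\Fl^{vs}$ is the preimage of an Iwahori orbit in $\Fl_s$. Its closed subscheme $\Fl^v$ maps isomorphically onto this orbit, and $\Fl^{vs}$ is an $\A^1$-bundle over it.
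\end{nota}

\subsection{The Iwahori stratification}\label{sect:WT}

\begin{prop}[cf.~{\cite[Prop.~4.10]{SW}}]\label{prop:flag}
The stratification of a Schubert variety in $\Fl$ by Iwahori orbits is Whitney--Tate.
\end{prop}

\begin{proof}
We work in the union of the categories $\DM(Z)$, where $Z$ runs over the finite unions of Schubert varieties and the inclusions are the direct image functors. Write $\Delta_w,\nabla_w$ for the two extensions of $1_{\Fl^w}$, and let $\cT$ be generated by all twists of all $\Delta_w$. It suffices to show that $\nabla_w\in\cT$ for all $w$, since we can then restrict to the given Schubert variety.

Fix $s$ and put $\theta_s:=\pi_s^*\pi_{s*}=\pi_s^*\pi_{s!}$. This is defined because each $Z$ is contained in one which is a union of fibers of $\pi_s$. Suppose $l(vs)>l(v)$, and let $h$ be the inclusion of the smooth scheme $\Fl^v\cup\Fl^{vs}$. Base change and Synopsis \ref{syno:motives} ii) give
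\[
\theta_s\Delta_v=h_!1,\qquad\theta_s\Delta_{vs}=h_!1(-1)[-2],\qquad\theta_s\nabla_v=h_*1 .
\]
Localization along the smooth divisor $\Fl^v\subset\Fl^v\cup\Fl^{vs}$ gives triangles
\[
\Delta_{vs}\to h_!1\to\Delta_v,\qquad\nabla_v(-1)[-2]\to h_*1\to\nabla_{vs}.
\]
Each element of $W$ is of the form $v$ or $vs$ for such a $v$. So the first triangle shows that $\theta_s$ preserves $\cT$. The second then shows that $\nabla_v\in\cT$ implies $\nabla_{vs}\in\cT$. If $l(w)=0$, then $\Fl^w$ is a closed point and $\nabla_w=\Delta_w$. We conclude by induction on the length.
\end{proof}

\subsection{Stacks with Schubert singularities}\label{sect:sing}

\begin{defi}\label{defi:sing}
A stack $\cY$ has \emph{Schubert singularities} if there is a jointly surjective family of smooth maps $V_\alpha\to\cY$ from schemes, each of which admits a smooth map to some Schubert variety $\Fl^{\le w}$.
\end{defi}

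\begin{theo}\label{theo:sing}
Let $\cY$ be a stack of pure dimension $d$ with Schubert singularities. Then $\IM_\cY$ is locally compact. There is a unique isomorphism $\rho_\ell(\IM_\cY)[d]\simeq\IC_\cY$ which is inverse to $\rho_\ell(\eta)[d]$ on the smooth locus.
\end{theo}

\begin{proof}
Let $Y$ be a chart. It again has Schubert singularities, and we may cover it by finitely many connected $V_\alpha$ as in the definition. By Proposition \ref{prop:smooth}, $\IM_{V_\alpha}$ is the pullback of both $\IM_Y$ and $\IM_{\Fl^{\le w}}$. Hence $\IM_Y$ is compact by Propositions \ref{prop:AB} and \ref{prop:flag} and Lemma \ref{lemm:cover}.

On the smooth locus of $Y$, the map $\eta$ identifies $K:=\rho_\ell(\IM_Y)[d]$ with $\Ql[d]$. Let $i$ be the inclusion of the singular locus. By \cite[1.4.24]{BBD}, the identification extends to $K\simeq\IC_Y$ if and only if $i^*K$ lies in perverse degrees $\le-1$ and $i^!K$ in perverse degrees $\ge1$. These conditions ascend along smooth maps and descend along smooth covers. Indeed, smooth pullback commutes with $i^*$ and $i^!$, and is $t$-exact after a shift by the relative dimension \cite[4.2.4]{BBD}. The conditions hold on $\Fl^{\le w}$ by Theorem \ref{theo:real}, hence on each $V_\alpha$, hence on $Y$.

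The isomorphism on $Y$ is unique because $j_{!*}$ is fully faithful. Mapping spaces between perverse sheaves are discrete, so the isomorphisms on the charts define one on $\cY$.
\end{proof}

\section{Intersection motives on stacks of shtukas}\label{sect:shtukas}

We recall the geometry of shtukas in \S\ref{sect:geometry} and prove Theorem B in \S\ref{sect:proof}. The comparison with \cite{RS} is made in \S\ref{sect:compare}. The data $X$, $N$, $G$, $I=I_1\sqcup\dots\sqcup I_r=\{1,\dots,n\}$ and $\umu$ are as in the introduction. Admissibility of $\umu$ means that $\sum_i\mu_i$ vanishes in $\pi_1(G)$.

\subsection{The geometric input}\label{sect:geometry}
A point of the ind-stack $\Sht_{N,I}^{(I_1,\dots,I_r)}$ with values in $S$ consists of legs $(x_i)\in(X\setminus N)^I(S)$ and a chain
\[
\mathcal E_r\dashrightarrow\mathcal E_{r-1}\dashrightarrow\cdots\dashrightarrow\mathcal E_0=(\mathrm{id}_X\times\mathrm{Frob}_S)^*\mathcal E_r
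\]
of $G$-bundles on $X\times S$ with level-$N$-structure. The arrow out of $\mathcal E_j$ is an isomorphism away from the legs indexed by $I_j$. Bounding the modification at $x_i$ by $\mu_i$ defines a reduced closed substack $\cY=\Sht_{N,I,\umu}^{(I_1,\dots,I_r)}$ \cite[\S2]{Laf}. Let $\cY'$ be the corresponding stack for the partition into singletons. The map $\pi\colon\cY'\to\cY$ composes the modifications within each $I_j$, and $p\colon\cY\to(X\setminus N)^I$ records the legs.

\begin{syno}\label{syno:shtukas}
We use the following results of Varshavsky; see \cite[\S2]{Laf} for general partitions. None of them involves motives.\smallskip\\
i) The stacks $\cY$ and $\cY'$ are Deligne--Mumford, locally of finite type, and of pure dimension $n+d_\umu$ \cite[Prop.~2.16, Cor.~2.21]{Var}.\smallskip\\
ii) The stack $\cY'$ is \'etale locally isomorphic to $X^n\times\prod_i\Gr^{\le\mu_i}$, where $\Gr^{\le\mu_i}$ is the Schubert variety in the affine Grassmannian of $G$ \cite[Thm.~2.20]{Var}. (The local model is written there as a twisted product over $X^n$, which \'etale locally is the product.)\smallskip\\
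iii) The map $\pi$ is projective, small, and an isomorphism over the locus of distinct legs, so that $\pi_*\IC_{\cY'}=\IC_\cY$ \cite[Prop.~2.16, Cor.~2.21]{Var}, \cite[Cor.~2.18]{Laf}.\smallskip\\
iv) Let $\Xi$ be a lattice in the adelic center of $G$, as in \cite{Laf}. Then i)--iii) also hold for $\cY'/\Xi\to\cY/\Xi$. Bounding the Harder--Narasimhan polygon by $\nu$ gives open substacks $\cY^{\le\nu}/\Xi$ which exhaust $\cY/\Xi$. Zariski locally on $(X\setminus N)^I$, each of them is the quotient of a quasi-projective scheme by a finite group \cite[Prop.~2.31]{Var}.
\end{syno}

\subsection{Proof of Theorem B}\label{sect:proof}
The product $\prod_i\Gr^{\le\mu_i}$ is a Schubert variety in the affine Grassmannian of $G^n$. The affine flag variety of $G^n$ is a bundle over this Grassmannian whose fiber is the finite flag variety. The preimage of the product is closed, reduced, irreducible and Iwahori-stable, so it is a Schubert variety. We obtain a smooth surjection
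\begin{equation}\label{eq:cover}
\Fl^{\le w}\longrightarrow\textstyle\prod_i\Gr^{\le\mu_i}.
\end{equation}
Pulling it back to the charts in Synopsis \ref{syno:shtukas} ii) shows that $\cY'$ has Schubert singularities.

Theorem \ref{theo:sing} now gives $\rho_\ell(\IM_{\cY'})[d_\umu]\simeq\IC_{\cY'}[-n]$. By Lemma \ref{lemm:push} i) and Synopsis \ref{syno:shtukas} iii), the motives $\cF=\pi_*\IM_{\cY'}[d_\umu]$ and $\cH=p_!\cF$ satisfy
\[
\rho_\ell(\cF)\simeq\pi_*\IC_{\cY'}[-n]=\IC_\cY[-n],\qquad\rho_\ell(\cH)\simeq p_!\,\IC_\cY[-n].
\]
Extension by zero turns $\cF$ into a motive on the ind-stack $\Sht_{N,I}^{(I_1,\dots,I_r)}$ supported on $\cY$, which is the form in which the result is stated in \cite{RS}.

By Synopsis \ref{syno:shtukas} iv), the same argument gives a locally compact motive $\cF_\Xi$ on $\cY/\Xi$ with realization $\IC_{\cY/\Xi}[-n]$. Up to extension of scalars and a (possibly half-integral) Tate twist, this is the complex of \cite[D\'ef.~2.14]{Laf}. By Lemma \ref{lemm:push} iii), the $!$-direct image of $\cF_\Xi|_{\cY^{\le\nu}/\Xi}$ is a compact motive on $(X\setminus N)^I$ whose realization is $Rp_!\,\IC_{\cY^{\le\nu}/\Xi}[-n]$. With the same normalization, this is the complex of \cite[D\'ef.~4.1]{Laf}. By Lemma \ref{lemm:push} ii), the colimit of these motives over $\nu$ is $p_!\cF_\Xi$. \qed

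\subsection{Comparison with the construction of Richarz and Scholbach}\label{sect:compare}
This subsection is not needed for Theorem B. Since it concerns the objects of \cite{RS}, it takes their construction as given. By \'etale descent, the categories $\DM(\cY)$ and $\DM(\cY')$ used there agree with ours.

In \cite[\S6.3]{RS} the intersection motive is defined as $\pi_*M'$, where $M'\in\DM(\cY')$ is the pullback of an exterior product of equivariant motives $\IC_{\mu_i}$ under the relative position map. Let $j\colon\mathcal U\to\cY'$ be the dense open substack on which each modification is exactly of type $\mu_i$. After a twist and a shift, $M'$ has the following two properties by its construction.
\begin{enumerate}
\item[a)] One has $j^*M'\simeq1_{\mathcal U}$.
\item[b)] Locally in the smooth topology, $M'$ is a smooth pullback of a compact motive $M$ on the variety $\Fl^{\le w}$ of \eqref{eq:cover}, and $\mathcal U$ corresponds to an open union of orbits $U\subset\Fl^{\le w}$. The motive $M$ is Tate on each orbit, and $\rho_\ell(M)[l(w)]\simeq\IC_{\Fl^{\le w}}$.
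\end{enumerate}
Here $M$ is a shift of the pullback of $\boxtimes_i\IC_{\mu_i}$ along \eqref{eq:cover}. As in \cite{Vai2}, we compare the two constructions through the weights of their realizations.

\begin{prop}\label{prop:compare}
With this normalization, $M'\simeq\IM_{\cY'}$. Hence $\cF$ and $\cH$ agree, up to twist and shift, with the motives of \cite[Thm.~D]{RS}.
\end{prop}

\begin{proof}
Use the notation of \S\ref{sect:Tate} for $\Fl^{\le w}$, with $d=l(w)$. The higher $K$-groups of $\Fq$ are finite \cite{Qui}, so a compact Tate motive on an affine space over $k$ is a finite sum of shifts and twists of $1$. Thus $M\in\cT$, and $\rho_\ell$ is conservative on $\cT$.

For $C\in\cT$, apply Lemma \ref{lemm:weights} to the triangle $A\to C\to LC$ of Proposition \ref{prop:AB}. If all constituents of $\rho_\ell(C)$ have weight $\ge d$, then $\rho_\ell(A)$ has no constituents, so $C$ is local. If they all have weight $<d$, then likewise $LC=0$, so $C$ is negligible. The first case applies to $M$. The second applies to $i_*i^*M$, where $i$ is the inclusion of the complement of $U$.

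By Proposition \ref{prop:smooth} and Lemma \ref{lemm:cover}, being local or negligible ascends along smooth maps and descends along smooth covers. So on each chart of $\cY'$, the map $j_!1_{\mathcal U}\to M'$ has local target and negligible fiber. The same is true of $j_!1_{\mathcal U}\to1_{\cY'}\to\IM_{\cY'}$, because the complement of $\mathcal U$ has smaller dimension. Such a map is essentially unique, as in Definition \ref{defi:stack}.
\end{proof}

\end{document}
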